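\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\far}{\operatorname{far}}

\begin{document}
\title{A short proof that finitely many templates describe the $4$-critical triangle-free toroidal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvořák and Pekárek showed by computer enumeration that the $4$-critical
triangle-free graphs drawn in the torus are described by 186 templates, each a
fixed graph with some faces left to be quadrangulated. We give a short proof
that finitely many such templates suffice, starting from their earlier theorem
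on face lengths. The proof uses no further computation, and builds each
template from at most 14 cycles of bounded length. It does not yield the number
186, and so it establishes their theorem only in a weaker, qualitative form.
\end{abstract}

\section{Introduction}

Triangle-free planar graphs are $3$-colorable, as Gr\"otzsch~\cite{grotzsch}
proved. In the projective plane, Gimbel and Thomassen~\cite{gimbel} found a
single kind of obstruction, the non-bipartite quadrangulations. On any surface,
the obstructions are the \emph{$4$-critical} graphs: those that are not
$3$-colorable, although all their proper subgraphs are.

Call a face \emph{long} if its length is at least five. The \emph{census} of an
embedded triangle-free graph is the multiset of lengths of its long faces.
Dvořák, Král' and Thomas~\cite{trfree4} bounded the census of $4$-critical
triangle-free graphs without non-contractible $4$-cycles in every fixed surface.
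Dvořák and Lidický~\cite{fine3} gave a structure theorem that allows such cycles,
in which unbounded parts of the graph may fill cylinders as well as disks. For
the torus, the possible censuses are known exactly.

\begin{theorem}[Dvořák and Pekárek~\cite{torirr}]\label{thm-census}
Every $4$-critical triangle-free graph drawn in the torus is $2$-connected, and
its drawing is $2$-cell with representativity at least two. Its census is one of
$\emptyset$, $\{5,5\}$, $\{5,7\}$, $\{5,5,6\}$ and $\{5,5,5,5\}$.
\end{theorem}

In a subsequent paper~\cite{char}, the same authors described the graphs
themselves. A \emph{simple template} is a pair $T=(G_T,Q_T)$, where $G_T$ is a
graph with a $2$-cell drawing in the torus and $Q_T$ is a set of its even faces.
It \emph{represents} the drawings that arise, up to homeomorphism, by
quadrangulating the faces in $Q_T$.

\begin{theorem}[Dvořák and Pekárek~\cite{char}]\label{thm-186}
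There are 186 simple templates that together represent all $4$-critical
triangle-free graphs drawn in the torus, and represent no $3$-colorable graph.
\end{theorem}

Their proof is an induction on collapsing $4$-faces. It starts from
Theorem~\ref{thm-census} and four irreducible graphs, develops operations on
templates that undo a collapse, and closes a list under these operations by
computer. They point out that they had no advance guarantee that this process
would succeed, and they leave unexplained why only simple templates are needed.

We prove directly that a finite list of simple templates exists. Let $\varphi$
be a $3$-coloring with colors in $\Z_3$. Give each directed edge $uv$ the value
$\pm1$ congruent to $\varphi(v)-\varphi(u)$. The \emph{winding number}
$\lambda_\varphi(W)$ of a closed walk $W$ is one third of the sum of these values
along $W$. It is an integer of the same parity as $|W|$, and it is zero when
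$|W|=4$. Following~\cite{char}, we call a simple template $T$
\emph{$3$-colorable} if some $3$-coloring of $G_T$ has winding number zero
around every face in $Q_T$.

\begin{theorem}\label{thm-main}
Let $\TT$ be the finite set of all non-$3$-colorable simple templates with at
most $600\,000$ edges, taken up to homeomorphism.
\begin{itemize}
\item Each $4$-critical triangle-free graph drawn in the torus is represented
by some $T\in\TT$ such that $G_T$ is a union of at most $14$ cycles.
\item The members of $\TT$ represent no $3$-colorable graph.
\end{itemize}
\end{theorem}

Thus a triangle-free toroidal graph fails to be $3$-colorable exactly when a
member of $\TT$ represents one of its subgraphs.

Theorem~\ref{thm-main} falls short of Theorem~\ref{thm-186}:
\emph{we do not prove that 186 templates suffice}. Nor do we recover the
corollary, read off the explicit list in~\cite{char}, that edge-width at least
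six implies $3$-colorability. As in~\cite{char}, we take
Theorem~\ref{thm-census}, whose proof is computer-assisted, as given. We use no
result proved in~\cite{char}.

\subsection*{Proof outline}

We prescribe winding numbers rather than colors. A prescription comes from a
$3$-coloring unless some cycle is too short for its winding number; this is a
form of Minty's criterion~\cite{minty}. Once the winding numbers of the faces are
fixed, the prescriptions form a two-dimensional lattice, on which each cycle
imposes a linear inequality. This viewpoint is not new. In the dual language of
flows, it was developed for the disk by Dvořák and Lidický~\cite{col8cyc}, for
the cylinder and the torus by Dvořák and Pekárek~\cite{cylflow}, and as a lattice
point problem on orientable surfaces by Bang, Dvořák, Heath and
Lidický~\cite{bang}. The last two papers, whose methods are closest to ours, show
that a $4$-critical triangle-free toroidal graph has one short non-contractible
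cycle.

The main step here is to find two short cycles that cross
(Lemma~\ref{lemma-cross}). They cut the torus into disks, and it follows that
every relevant prescription fails on a cycle of bounded length. By Doignon's
theorem, twelve such cycles exclude all these prescriptions. Finally, criticality
forces every edge of every long face into their union
(Lemma~\ref{lemma-direct}). This is the reason why simple templates suffice.

\subsection*{Algorithmic remarks}

Membership in $\TT$ can be decided by trying all $3$-colorings of $G_T$, but
$\TT$ is far too large to list, and we have not optimized the constants.
Practical $3$-colorability tests are given in~\cite{cylflow,bang}.

\section{Preliminaries}

Besides Theorem~\ref{thm-census}, we need two known results. The first is a
consequence of a precoloring extension theorem for plane graphs.

\begin{lemma}[{Gimbel and Thomassen~\cite{gimbel}; see~\cite[Corollary~7]{torirr}}]\label{lemma-disk}
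Let $G$ be a $4$-critical triangle-free graph drawn in the torus, and let
$\Lambda$ be an open disk bounded by a cycle $K$ of length at most six. Then
$\Lambda$ is a face, or $|K|=6$ and all faces in $\Lambda$ have length four.
\end{lemma}

\begin{theorem}[Doignon~\cite{doignon}]\label{thm-doignon}
If a finite system of linear inequalities in two variables has no integer
solution, then some subsystem of at most four inequalities has none.
\end{theorem}

Walks and cycles are directed, except when we regard them as subgraphs. A closed
walk decomposes into cycles and walks of the form $uvu$. A \emph{circulation} is
an integer combination of closed walks, viewed as a formal sum of directed edges
with $vu=-uv$. Its \emph{norm} $\|Z\|$ is the sum of the absolute values of its
coefficients, one for each edge.

Consider a graph with a $2$-cell drawing in the oriented torus. Let $\partial f$
be the boundary walk of a face $f$, with $f$ on its left, and let
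$\partial U=\sum_{f\in U}\partial f$ for a set $U$ of faces. Each circulation $Z$
has a homology class $[Z]\in\Z^2$, which is zero exactly when
$Z=\sum_f a_f\,\partial f$ for some integers $a_f$. The sum of all face
boundaries is zero, so we can take $a_f\ge0$. The \emph{levels}
$U_j=\{f:a_f\ge j\}$ then satisfy
\begin{equation}\label{eq-levels}
Z=\sum_{j\ge1}\partial U_j\qquad\text{and}\qquad\|Z\|=\sum_{j\ge1}\|\partial U_j\|.
\end{equation}

We use the following standard facts. The class of a cycle is zero if the cycle is
contractible, and a primitive vector otherwise. Two disjoint non-contractible
cycles of the same class bound a cylinder, so their difference is $\partial U$
for a set $U$ of faces. We say that two cycles \emph{cross} if their classes are
linearly independent; such cycles share a vertex. Hence, a connected subgraph
containing two crossing cycles is drawn $2$-cell and meets every non-contractible
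cycle.

\section{Winding numbers and short cycles}

\subsection{Winding functions and 3-colorability}

A \emph{winding function} of a graph is an additive map $\lambda$ from its
circulations to $\Z$ such that $\lambda(W)\equiv|W|\pmod2$ for each closed walk
$W$. The \emph{slack} of $W$ is the even integer
$$s_\lambda(W)=|W|-3\lambda(W),$$
and $\lambda$ \emph{violates} $W$ if the slack is negative. If $\lambda$ violates
no cycle, then it violates no closed walk.

\begin{lemma}\label{lemma-col}
A graph is $3$-colorable if and only if it has a winding function that violates
no cycle.
\end{lemma}
\begin{proof}
For a $3$-coloring $\varphi$, the function $\lambda_\varphi$ has this property.
Conversely, let $\lambda$ have it. Choose odd integers $a(uv)=-a(vu)$ whose sum
along each closed walk $W$ is $\lambda(W)$: choose them freely on a spanning
forest and read off the others from the fundamental cycles. Give $uv$ the even
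cost $1-3a(uv)$. The cost of a closed walk is its slack, so the minimum cost
$p(v)$ of a walk ending in $v$ exists and is even. The number
$3a(uv)+p(v)-p(u)$ is odd, is at most $1$, and changes sign when $u$ and $v$ are
exchanged. Hence it is $\pm1$, and $p$ modulo $3$ is a $3$-coloring.
\end{proof}

For a graph with a $2$-cell drawing in the torus, the \emph{type} of $\lambda$ is
the function $n(f)=\lambda(\partial f)$ on faces. We write
$n(U)=\sum_{f\in U}n(f)$. For a homomorphism $x:\Z^2\to\Z$, we write $\lambda+2x$
for the function $Z\mapsto\lambda(Z)+2x([Z])$.

\begin{observation}\label{obs-type}
Every integer function $n$ on faces that sums to zero and satisfies
$n(f)\equiv|f|\pmod2$ is the type of a winding function $\lambda$. The winding
functions of type $n$ are exactly the functions $\lambda+2x$.
\end{observation}
\begin{proof}
Any odd values $a(uv)=-a(vu)$ define a winding function. Changing one value by
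two moves two units between the incident faces, and the dual graph is connected,
so we can reach the type $n$. Two winding functions of the same type differ by an
even-valued additive function that vanishes on face boundaries, and thus depends
only on the homology class.
\end{proof}

From now on, $G$ is a fixed $4$-critical triangle-free graph drawn in the torus.
A winding function of $G$ and its type $n$ are \emph{admissible} if
$3|n(f)|\le|f|$ for every face $f$. This means that $n$ is $0$ on $4$-faces,
$\pm1$ on $5$- and $7$-faces, and $0$ or $\pm2$ on a $6$-face. By
Theorem~\ref{thm-census}, there are at most three admissible types up to sign,
and each of them satisfies
\begin{equation}\label{eq-two}
|n(U)|\le2\quad\text{for every set $U$ of faces.}
\end{equation}
An admissible type is \emph{basic} if it vanishes on all even faces. A basic type
exists, since the number of odd faces is even.

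\begin{lemma}\label{lemma-center}
Let $\lambda$ be a winding function of a basic type $n$. Then
$\|\partial U\|\ge4|n(U)|$ for every set $U$ of faces. Moreover, there is a linear
map $y:\Z^2\to\mathbb{R}$ such that every circulation $Z$ satisfies
$$|\lambda(Z)-y([Z])|\le\|Z\|/4.$$
\end{lemma}
\begin{proof}
If $n(U)\ne0$, then $\partial U$ is a non-empty union of edge-disjoint cycles, so
its norm is at least four. Suppose that $|n(U)|=2$ and $\|\partial U\|<8$. Then
$\partial U$ is a single contractible cycle, of length four or six by parity, with
two odd faces on each side. This contradicts Lemma~\ref{lemma-disk}.

By~\eqref{eq-levels}, we now have $|\lambda(Z)|\le\|Z\|/4$ whenever $[Z]=0$. By
the Hahn--Banach theorem, the restriction of $\lambda$ to these circulations
extends to a real linear function $\mu$ with $|\mu(Z)|\le\|Z\|/4$ for all
circulations $Z$. The difference $\lambda-\mu$ depends only on the homology class,
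and defines $y$.
\end{proof}

\subsection{Cycles in one homology class}

Let $\gamma$ be the class of a shortest non-contractible cycle of $G$, and let
$\KK$ be the set of all cycles of class $\gamma$. We first find a winding function
that violates none of them in either direction, and leaves positive slack away
from one cycle.

\begin{lemma}\label{lemma-choice}
There exist a winding function $\lambda$ of $G$ and a cycle $C\in\KK$ such that
\begin{itemize}
\item[\textup{(i)}] $|\lambda(Z)|\le\|Z\|/4$ if $[Z]=0$, and
$|\lambda(Z)|\le\|Z\|/4+2$ if $[Z]=\gamma$;
\item[\textup{(ii)}] $|K|\ge3|\lambda(K)|$ for all $K\in\KK$, with strict
inequality if $K$ is disjoint from $C$;
\item[\textup{(iii)}] $|C|\le24$, or $C$ is a shortest non-contractible cycle.
\end{itemize}
\end{lemma}
\begin{proof}
If $\KK$ contains a cycle of length four or six, let $B$ be one, of length four if
possible. We choose a basic type $n$ so that, if $B$ exists,
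\begin{itemize}
\item[($\star$)] no set $U$ of faces satisfies both $|n(U)|=2$ and
$\|B+\partial U\|\le6$.
\end{itemize}
This is automatic unless $G$ has four odd faces $f_1,\ldots,f_4$. Suppose that it
does, and that ($\star$) fails for all basic types. Cut the torus along $B$ and cap
the two holes, obtaining a triangle-free graph in the sphere with two new even
faces. Let $c$ be the new face lying to the left of its copy of $B$. The boundary
of $U\cup\{c\}$ has exactly $\|B+\partial U\|$ edges. Taking complements where
needed, we obtain sets $X_2,X_3,X_4$ of faces of the new graph, each with at most
six boundary edges, such that the odd faces in $X_j$ are $f_1$ and $f_j$.

We apply the standard three-set inequality for cuts. Let $Y_i$ consist of the faces
that belong to exactly the same sets $X_j$ as $f_i$. An edge on the boundary of one
of $Y_1,\ldots,Y_4$ is on the boundary of at least one $X_j$, and an edge on the
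boundaries of two of them is on the boundaries of two sets $X_j$. Each $Y_i$
contains just one odd face, so its boundary contains an odd cycle. Thus
$4\cdot5\le3\cdot6$, a contradiction. Hence $n$ can be chosen as stated.

Let $\eta:\Z^2\to\Z$ be a homomorphism with $\eta(\gamma)=1$. Take a winding
function $\lambda_1$ of type $n$. By adding a multiple of $2\eta$, we can assume
that the map from Lemma~\ref{lemma-center} satisfies $0\le y(\gamma)\le2$. Put
$\lambda_2=-\lambda_1+2\eta$. Whenever $[Z]=\gamma$, we have
\begin{equation}\label{eq-pair}
\lambda_1(Z)+\lambda_2(Z)=2\qquad\text{and}\qquad
-\|Z\|/4\le\lambda_i(Z)\le\|Z\|/4+2.
\end{equation}
Both functions satisfy (i). For $i\in\{1,2\}$, let
$$\A_i=\{K\in\KK:|K|\le3\lambda_i(K)\}.$$
By~\eqref{eq-pair}, the cycles in $\A_i$ have length at most $24$, and all other
cycles $K\in\KK$ satisfy $|K|>3|\lambda_i(K)|$.

Consider any $K_1\in\A_1$ and $K_2\in\A_2$, and put $p_i=\lambda_i(K_i)$. Then
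$p_i\ge2$ and $\lambda_1(K_1-K_2)=p_1+p_2-2$. We make two observations.

\smallskip
(a) \emph{If $K_1$ and $K_2$ are disjoint, then $p_1=p_2=2$, the cycle $B$ exists,
and $B\notin\{K_1,K_2\}$.}
Indeed, $K_1-K_2=\partial U$ for a set $U$ of faces, so~\eqref{eq-two} gives
$p_1=p_2=n(U)=2$. Both cycles then have length four or six. The last claim is
($\star$) for $U$ and for its complement.

\smallskip
(b) \emph{It is impossible that $\lambda_1$ violates $K_1$ and $\lambda_2$
violates $K_2$.}
Otherwise, (i) gives
$$4(p_1+p_2-2)\le|K_1|+|K_2|\le3(p_1+p_2)-4.$$
So $p_1=p_2=2$, and $K_1$, $K_2$ and $B$ are $4$-cycles. For some $i$, the even
number $\lambda_1(K_i-B)$ is non-zero. The boundaries of the levels of $K_i-B$ have
total norm at most eight. The number of levels $U$ with $n(U)$ odd is even, and each
contributes at least five, so there are none. Hence some level $U$ has $|n(U)|=2$.
It contributes eight by Lemma~\ref{lemma-center}, so $K_i=B+\partial U$, contrary
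to ($\star$).

\smallskip
By (b) and symmetry, assume that $\lambda_1$ violates no cycle in $\KK$. If $\A_2$
is empty, take $\lambda=\lambda_2$ and a shortest cycle $C\in\KK$. If some cycle
$C\in\A_2$ meets all cycles in $\A_1$, take this cycle and $\lambda=\lambda_1$.

Otherwise, (a) applies to every cycle in $\A_2$. Thus $\lambda_2$ equals two on
$\A_2$, the cycle $B$ exists, and $B\notin\A_2$. The even numbers $\lambda_1(B)$
and $\lambda_2(B)$ sum to two, so $\lambda_1(B)\ge2$ and $B\in\A_1$. Since
$\lambda_1$ does not violate $B$, we have $|B|=6$, and so $\KK$ contains no
$4$-cycle. Consequently, every cycle in $\A_2$ has length exactly six, and it meets
$B$ by (a). Take $\lambda=\lambda_2$ and $C=B$.
\end{proof}

\subsection{Two short crossing cycles}

\begin{lemma}\label{lemma-cross}
The graph $G$ contains two crossing cycles whose union has at most $213$ edges.
\end{lemma}
\begin{proof}
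For a closed walk $W$, put $\iota(W)=\det(\gamma,[W])$, and call $W$
\emph{transverse} if $\iota(W)\ne0$. A transverse closed walk contains a transverse
cycle. We can assume that all such cycles are longer than $24$; otherwise one of
them and a shortest cycle in $\KK$ will do. Take $\lambda$ and $C$ from
Lemma~\ref{lemma-choice}, and write $s=s_\lambda$.

Cut the torus along $C$ and glue copies of the result into a two-way infinite
cylinder. A closed walk of $G$ lifts to a closed walk in this cylinder exactly when
it is not transverse. Let $d$ be the distance between consecutive copies of $C$. We
will show that $d\le71$.

Call an edge of $G$ \emph{far} if both its ends are at distance at least $12$ from
$C$, and let $\far(W)$ count the far edges of a walk $W$ with multiplicity. For each
$r$ with $12\le r\le d-13$, a walk from a copy of $C$ to a neighboring copy has an
edge whose ends are at distances $r$ and $r+1$ from the first copy. This edge
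projects to a far edge. Therefore, every closed walk $W$ satisfies
\begin{equation}\label{eq-far}
\far(W)\ge|\iota(W)|\,(d-24).
\end{equation}

Next, we claim that
\begin{equation}\label{eq-slack}
s(W)\ge\far(W)/16\qquad\text{whenever }\iota(W)=0.
\end{equation}
Both sides are additive and a walk $uvu$ has slack two, so we can assume that $W$
lifts to a cycle. Then $[W]\in\{0,\gamma,-\gamma\}$. If $[W]=0$, then
$s(W)\ge|W|/4$ by (i). Otherwise, (i) gives $s(W)\ge(|W|-24)/4$. Note that a
repeated vertex would split off a transverse closed subwalk of $W$. Hence, if $W$
avoids $C$ or has length at most $24$, then it is a cycle, and (ii) applies to it or
to its reverse. There are three cases.
\begin{itemize}
\item If $W$ avoids $C$, then $s(W)\ge2$, and so $|W|\le4s(W)+24\le16s(W)$.
\item If $W$ meets $C$ and $|W|\le24$, then $\far(W)=0\le s(W)$.
\item If $W$ meets $C$ and $|W|>24$, then $\far(W)\le|W|-24\le4s(W)$.
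\end{itemize}
This proves~\eqref{eq-slack}.

By Lemma~\ref{lemma-col}, for each integer $j$ the winding function
$\lambda+2j\iota$ violates some cycle, and this cycle is transverse
by~\eqref{eq-slack}. When $|j|$ is large, the value of $\iota$ on any violated cycle
has the sign of $j$. Hence there is a $j$ such that $\lambda+2j\iota$ violates a
cycle $W_1$ with $\iota(W_1)=-m_1<0$, and $\lambda+2(j+1)\iota$ violates a cycle
$W_2$ with $\iota(W_2)=m_2>0$. That is, $s(W_1)<-6jm_1$ and $s(W_2)<6(j+1)m_2$, and
so
$$m_2s(W_1)+m_1s(W_2)<6m_1m_2.$$
Consider the closed walk that goes $tm_2$ times around $W_1$, follows a fixed path
to $W_2$, goes $tm_1$ times around $W_2$, and returns along the same path. It is not
transverse. Applying~\eqref{eq-slack} to it and~\eqref{eq-far} to $W_1$ and $W_2$,
dividing by $t$, and letting $t\to\infty$, we get
$$m_2s(W_1)+m_1s(W_2)\ge2m_1m_2(d-24)/16.$$
Together, the two inequalities give $d\le71$.

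Project a shortest path between consecutive copies of $C$ to $G$, and close it by
the shorter arc of $C$. The resulting walk is transverse, so it contains a cycle $D$
that crosses $C$. This cycle has at most $d$ edges outside $C$, and
$|D|\le d+|C|/2$. By (iii), we have $|C|\le24$ or $|C|\le|D|$, and the latter
implies $|C|\le2d$. In either case, $C\cup D$ has at most $142+71=213$ edges.
\end{proof}

\subsection{Short violated cycles}

Let $S_0$ be the union of the two cycles from Lemma~\ref{lemma-cross}, and put
$m=213$.

\begin{lemma}\label{lemma-short}
Every admissible winding function $\lambda$ of $G$ violates a non-contractible cycle
of length at most $m(m+6)$.
\end{lemma}
\begin{proof}
A contractible cycle $K$ has $\lambda(K)\le2$ by~\eqref{eq-two}. If it were
violated, it would be a $4$-cycle, and so it would bound a face by
Lemma~\ref{lemma-disk}, contrary to admissibility. Thus all violated cycles are
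non-contractible. We can assume that none of them lies in $S_0$.

By Lemma~\ref{lemma-col}, there is a violated cycle $W$. It meets $S_0$, and the
vertices of $S_0$ split it into walks $P_1,\ldots,P_t$ with $t\le m$. If $P_i$ is an
edge of $S_0$, let $R_i=P_i$. Otherwise, $P_i$ splits a face of $S_0$, which is a
disk with boundary walk of length at most $2m$. In this case, let $R_i$ be the
shorter part of this boundary walk between the ends of $P_i$, directed like $P_i$.
Then $|R_i|\le m$, and $P_i-R_i=\pm\partial U_i$ for a set $U_i$ of faces of $G$.

The concatenation $R$ of $R_1,\ldots,R_t$ is a closed walk in $S_0$, so it is not
violated. By~\eqref{eq-two},
\[|W|<3\lambda(W)\le3\lambda(R)+6t\le|R|+6t\le m(m+6).\qedhere\]
\end{proof}

\section{A finite description of the 4-critical triangle-free toroidal graphs}

A subgraph $S$ of $G$ is a \emph{certificate} if every admissible winding function
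of $G$ violates a cycle of $S$.

\begin{lemma}\label{lemma-direct}
A certificate contains every edge incident with a long face of $G$.
\end{lemma}
\begin{proof}
Let $e$ be an edge incident with a long face $f$, and let $f'$ be the face on its
other side. We have $f'\ne f$, since $G$ is $2$-connected and has representativity
at least two. As $G$ is $4$-critical, Lemma~\ref{lemma-col} gives a winding function
$\lambda$ of $G-e$ that violates no closed walk. It suffices to extend $\lambda$ to
an admissible winding function of $G$, for then no subgraph of $G-e$ is a
certificate.

Let $r(k)$ be the largest integer that is at most $k/3$ and has the parity of $k$.
For $k=4,\ldots,10$, its values are $0,1,2,1,2,3,2$. Every face $h\ne f,f'$ of $G$
satisfies $|\lambda(\partial h)|\le r(|h|)$. Likewise,
$b=\lambda(\partial f+\partial f')$ satisfies $|b|\le r(|f|+|f'|-2)$. We claim that
$$|b|\le r(|f|)+r(|f'|).$$
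By Theorem~\ref{thm-census}, the lengths of $f$ and $f'$ are, in some order,
$(4,5)$, $(4,6)$, $(5,5)$, $(5,6)$, $(5,7)$ or $(4,7)$. In the first five cases,
$r(|f|+|f'|-2)=r(|f|)+r(|f'|)$. In the last one, the only other long face is a
$5$-face. Since all face boundaries sum to zero, $|b|=1$, and the claim holds again.

We can therefore write $b=a+a'$, where $|a|\le r(|f|)$, $|a'|\le r(|f'|)$, and $a$
and $a'$ have the parities of $|f|$ and $|f'|$, respectively. Every circulation of
$G$ is uniquely the sum of a circulation of $G-e$ and a multiple of $\partial f$.
Setting $\lambda(\partial f)=a$ gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A $3$-coloring has winding number zero around each $4$-face, and hence around each
quadrangulated disk. Thus a simple template that represents a $3$-colorable graph is
$3$-colorable. This is the second claim.

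For the first claim, consider $G$ as above and an admissible type $n$. By
Observation~\ref{obs-type}, the winding functions of type $n$ are the functions
$\lambda+2x$, where $x$ is given by two integers. Each non-contractible cycle $K$ of
length at most $m(m+6)$ gives the linear inequality
$$3\lambda(K)+6x([K])\le|K|.$$
By Lemma~\ref{lemma-short}, this system has no integer solution. By
Theorem~\ref{thm-doignon}, we can select at most four of the cycles so that every
winding function of type $n$ violates one of them. Their reverses serve for the type
$-n$. Hence at most twelve cycles serve for all admissible types.

Let $S$ be the union of these cycles and $S_0$. It is a certificate, it is a union
of at most $14$ cycles, and it has at most $m+12m(m+6)<600\,000$ edges. Each
selected cycle meets $S_0$, so $S$ is connected and its drawing is $2$-cell. By
Lemma~\ref{lemma-direct}, every long face of $G$ is a face of $S$. Let $Q$ be the
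set of the other faces of $S$. They are quadrangulated in $G$, so $T=(S,Q)$ is a
simple template representing $G$.

It remains to show that $T$ is not $3$-colorable. Suppose that $\varphi$ is a
$3$-coloring of $S$ with winding number zero around every face in $Q$. Put
$n(f)=\lambda_\varphi(\partial f)$ for the long faces of $G$, and $n(f)=0$ for its
$4$-faces. These values sum to zero and form an admissible type; let $\lambda$ be a
winding function of $G$ of this type. As winding functions of $S$, the restriction
of $\lambda$ and the function $\lambda_\varphi$ have the same type. By
Observation~\ref{obs-type} applied to $S$, some function $\lambda+2x$ agrees with
$\lambda_\varphi$ on $S$. This is an admissible winding function of $G$ that
violates no cycle of the certificate $S$, a contradiction. Hence $T\in\TT$.
\end{proof}

\end{document}
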